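\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Good complexifications of $S^2$ and $\R\PP^2$]{Classification of good complexifications of the sphere and of the projective plane}
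\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A good complexification of a closed manifold $M$ is a smooth real affine variety whose real locus is diffeomorphic to $M$ and is a deformation retract of the complex locus. We prove that the quadric $x^2+y^2+z^2=1$ is the only good complexification of the $2$-sphere. More precisely, it is the only smooth real affine surface whose real locus is a sphere and whose complex locus has the integral homology of a sphere. Nothing is assumed about rationality or about the topology at infinity. We deduce that the real projective plane has a unique good complexification too, and we show that integral homology cannot be replaced by rational homology.
\end{abstract}

\maketitle

By a real variety we mean a complex algebraic variety $U$ with an anti-regular involution $\sigma$. Its fixed locus is denoted by $U(\R)$. Homology and Euler characteristic refer to the complex locus.

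\section{Main results}

A \emph{good complexification} of a closed manifold $M$ is a smooth real affine variety $U$ such that $U(\R)$ is diffeomorphic to $M$ and the inclusion $U(\R)\to U$ is a homotopy equivalence \cite{Tot}. Most of the work on this notion concerns existence. Kulkarni \cite{Kul} showed that $\chi(M)\geq 0$ is necessary, Totaro \cite{Tot} found further obstructions and many examples, and Biswas and Mj \cite{BM} treated three-manifolds. Here we consider uniqueness. The sphere $S^2$ has the good complexification
$$\Sph=\{x^2+y^2+z^2=1\},$$
and, as far as we know, it has been an open problem whether it has any other.

For the plane the analogous uniqueness fails. Ramanujam \cite{Ram} constructed a smooth contractible affine surface different from $\C^2$, and his characterization of $\C^2$ needs a hypothesis at infinity. Dubouloz and Mangolte \cite{DM} found infinitely many smooth contractible real affine surfaces with real locus $\R^2$. We show that the sphere has no such counterparts.

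\begin{theorem}\label{thm:sphere}
Let $U$ be a smooth real affine surface. If $U(\R)$ is diffeomorphic to $S^2$ and $H_*(U,\Z)\cong H_*(S^2,\Z)$ then $U$ is isomorphic to $\Sph$ as a real variety.
\end{theorem}

This classifies good complexifications of all closed connected surfaces of positive Euler characteristic.

\begin{theorem}\label{thm:good}
Up to a real isomorphism, $\Sph$ is the only good complexification of $S^2$ and $\PP^2\setminus\{x^2+y^2+z^2=0\}$ is the only good complexification of $\R\PP^2$.
\end{theorem}

The coefficients in \ref{thm:sphere} matter. There are infinitely many smooth real affine surfaces $U$ with $U(\R)\cong S^2$ for which $U(\R)\to U$ is an isomorphism on rational homology (see \ref{ex:rational}).

Let us describe the proof. The surface $U$ carries a nowhere vanishing $2$-form $\omega$, and its boundary has exactly one real component. If $\omega$ has a pole along this component then $U\cong\Sph$ (section \ref{sec:pole}). Otherwise the poles of $\omega$ form two disjoint conjugate curves. Splitting $\omega$ accordingly we get a real function $f$ on $U$ whose Hamiltonian vector field is regular at infinity. The critical points which $f$ must have on the real sphere give an inequality of Chern numbers. Together with the logarithmic Bogomolov--Miyaoka--Yau inequality it leaves too few boundary components to carry the poles of both $\omega$ and $f$ (section \ref{sec:regular}).

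The closest earlier result known to us is due to Aguilar and Burns \cite{AB}. They identify the complex structure when the complexification is the entire Grauert tube of a metric on $S^2$. Such a tube is diffeomorphic to the tangent bundle, so its topology at infinity is known in advance. In \ref{thm:sphere} the surface might a priori be non-rational or of logarithmic general type, and the latter case is the main difficulty. Several of our tools come from the theory of acyclic surfaces. Unimodular boundary trees appear in \cite{Ram} and \cite{GS}. The sheaf $\Omega^1(\log D)\otimes K$ is Serre dual to the logarithmic tangent sheaf studied in \cite{FZ}. The use of $K\cdot(K+D)$ and $2K+D$, together with the Bogomolov--Miyaoka--Yau inequality, to restrict a boundary follows \cite{ZO} and \cite{Pal}.

\section{Preliminaries}

Our references for open surfaces are \cite{Fuj} and \cite{Miy}, and for foliations \cite{Bru}.

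\subsection{Divisors and twigs}

Let $X$ be a smooth projective surface with canonical divisor $K$. A \emph{$(-b)$-curve} is a smooth rational curve of self-intersection $-b$. A reduced divisor is \emph{nc} if its only singularities are nodes, and \emph{snc} if moreover its components are smooth. We write $d(R)$ for the determinant of the negative of the intersection matrix of a reduced divisor $R$. If $R$ is a tree then a common divisor of the determinants of two branches at the same vertex divides $d(R)$. We often use the \emph{negativity lemma}: a $\Q$-divisor supported on a negative definite curve and intersecting its components non-positively is effective.

Let $D$ be a connected nc-divisor with rational components and put $L=K+D$. For a component $C$ let $\beta(C)$ be the number of points of its normalization lying over the nodes of $D$. Then $L\cdot C=\beta(C)-2$. We call $C$ a \emph{tip} if $\beta(C)=1$ and \emph{branching} if $\beta(C)\geq3$. A \emph{twig} is a chain $R=R_1+\ldots+R_j$ of non-branching components in which $R_1$ is a tip. If all $R_i^2\leq-2$ then the \emph{bark} $\Bk R$ is the $\Q$-divisor supported on $R$ with $\Bk R\cdot R_1=-1$ and $\Bk R\cdot R_i=0$ for $i>1$. It is effective, its first coefficient is $e(R)=d(R-R_1)/d(R)$ and its last coefficient is $1/d(R)$. We have
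\begin{equation}\label{eq:bark}
(\Bk R)^2=-e(R),\qquad K\cdot\Bk R=1-e(R)-\frac1{d(R)}\geq0,\qquad e(R)\geq\frac1{-R_1^2}.
\end{equation}

\begin{lemma}\label{lem:dynkin}
Let $R$ be an snc-tree of rational curves with self-intersections at most $-2$. Assume that its dual graph is a Dynkin diagram of type $A$, $D$ or $E$. Then $R$ is negative definite and $H^1(\OO_Y)=0$ for every effective divisor $Y$ supported on $R$. If $R$ has at most seven components then $d(R)\geq2$.
\end{lemma}

\begin{proof}
This is well known if all components are $(-2)$-curves. Lowering self-intersections preserves negative definiteness, increases $d(R)$ and does not increase $p_a(Y)$. So $p_a(Y)\leq0$ for all $Y>0$ and Artin's criterion \cite{Art} applies.
\end{proof}

A tree which is not a Dynkin diagram has at least five vertices. If it has five then it is the star with four ends. If it has at most six then it has at least four ends.

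\subsection{Affine surfaces of general type}

A smooth affine surface $V$ of logarithmic general type has $\chi(V)>0$ \cite{MT}. Let $V=X\setminus D$ with $D$ as above, so $L$ is big. Assume that $D$ has no non-branching $(-1)$-curves. A non-branching component has $L\cdot C\leq0$, so it is not nef and hence $C^2\leq-2$. Since $D$ supports an ample divisor, it has a branching component. Let $\Bk D$ be the sum of the barks of the maximal twigs and put
$$P=L-\Bk D.$$
Then $P$ is orthogonal to the twigs. For a branching component $C$ we have
\begin{equation}\label{eq:PC}
P\cdot C=\beta(C)-2-\sum\frac1{d(R)},
\end{equation}
the sum running over the maximal twigs meeting $C$. If all the numbers \eqref{eq:PC} are non-negative then either $P$ is nef or there is a $(-1)$-curve $C\not\subseteq D$ with $C\cdot D=1$ (see \cite[6.20]{Fuj}, \cite[2.3.11]{Miy}; nodes of components may be blown up first).

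\begin{lemma}\label{lem:BMY}
If $P$ is nef then $P^2<3\chi(V)$.
\end{lemma}

\begin{proof}
Langer's inequality \cite{Lan} states that $(K_Y+\Delta)^2\leq3e_{orb}(Y,\Delta)$ for a projective log canonical surface pair for which a multiple of $K_Y+\Delta$ is effective. Let $Y$ be obtained by contracting the maximal twigs and let $\Delta=(1-\varepsilon)D_Y$, where $\varepsilon>0$ is small and rational. The local orbifold Euler number is $\varepsilon$ at a general point of $D_Y$, $\varepsilon^2$ at a node and $\varepsilon/d(R)$ at the image of a twig $R$. Since $K_Y+D_Y$ pulls back to $P$, we get
$$P^2-2\varepsilon P\cdot D\leq3\chi(V)-3\varepsilon P\cdot D+O(\varepsilon^2).$$
It remains to note that $P\cdot D>0$, because $D$ supports an ample divisor.
\end{proof}

\subsection{Basic properties of the boundary}

Until the end of section \ref{sec:regular} the surface $U$ satisfies the assumptions of \ref{thm:sphere}. A bar denotes conjugation by $\sigma$, and an object equal to its conjugate is called \emph{real}. Let $S$ be the homology class of $U(\R)$. Since $U(\R)$ is totally real, $S^2=-2$. In particular $S$ generates $H_2(U,\Z)$.

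\begin{lemma}\label{lem:boundary}
Let $X$ be a smooth real projective completion of $U$ with an snc boundary $D$. Then:
\begin{enumerate}[(i)]
\item $D$ has no real points, and real smooth rational curves on $X$ have even self-intersections,
\item $D$ is a rational tree, $q(X)=p_g(X)=0$, the group $\Pic X=H^2(X,\Z)$ is torsion free and the components of $D$ form a basis of $S^\perp$,
\item $D=T+D_0+\ov T$, where $D_0$ is the only real component, $T\cap\ov T=\emptyset$, $T$ is negative definite and $d(T)=1$,
\item there is an effective integral divisor $\tau$ with support $T$ such that $H=\tau+D_0+\ov\tau$ is orthogonal to all components of $T+\ov T$, and $H^2=H\cdot D_0=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $U(\R)$ is compact and dense in $X(\R)$, so they are equal. For a real smooth curve the degree of the normal bundle is congruent modulo $2$ to the number of one-sided components of its real locus. A sphere contains no one-sided circles.

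(ii) The divisor $D$ is connected, as $U$ is affine, and $H_1(X,\Z)$ is a quotient of $H_1(U,\Z)=0$. By duality there is an exact sequence with integral coefficients
$$0\to H^1(D)\to H_2(U)\to H^2(X)\to H^2(D)\to0.$$
The middle map is injective, because $S^2\neq0$. So $D$ is a rational tree and its components form a basis of a primitive sublattice of corank one, which must be $S^\perp$. The real part of a holomorphic $2$-form is orthogonal to $D$ and has non-negative square, so it vanishes.

(iii), (iv) The involution fixes no edge of the dual graph of $D$, so it fixes exactly one vertex $D_0$ and no branch at $D_0$. Let $T$ consist of one branch from each conjugate pair. The lattices of $T$ and $\ov T$ are isometric, independent and orthogonal, so they are negative definite by the Hodge index theorem. Define the $\Q$-divisor $\tau$ by the orthogonality condition. Then
$$2=|d(D)|=d(T)\cdot|d(T)D_0^2-2d(T)\tau^2|.$$
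Since $d(T)\tau^2\in\Z$ and $D_0^2$ is even, the second factor is an even integer. Hence $d(T)=1$, $\tau$ is integral and $H^2=\pm2$. The sign is positive, because $D$ supports an ample divisor. The coefficients of $\tau$ are positive by the negativity lemma and the connectedness of the branches.
\end{proof}

\begin{lemma}\label{lem:form}
Every real divisor on $U$ is the divisor of a real rational function. There is a real nowhere vanishing regular $2$-form $\omega$ on $U$. The number $m=\ord_{D_0}\omega$ is even and $K\cdot H=2m$.
\end{lemma}

\begin{proof}
Intersection with $S$ embeds $\Pic U=\Pic X/S^\perp$ into $\Z$. The involution preserves the orientation of $X$, fixes $S$ and reverses the orientations of complex curves, so $\ov C\cdot S=-C\cdot S$. Thus real divisors on $U$, including canonical ones, are principal. As $H^1(U,\Z)=0$, the units are constant, so the equations can be rescaled to be real. The equality $K\cdot H=2m$ follows from \ref{lem:boundary}(iv).

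The orthogonal complement of $T+\ov T$ is unimodular and contains $\Z H\oplus\Z S$ with index two. So it contains $\frac12(H+S)$, which has square zero. Hence $m=K\cdot\frac12(H+S)$ is even.
\end{proof}

\section{Volume form with a pole along the real component}\label{sec:pole}

\begin{proposition}\label{prop:pole}
If $m<0$ then $U\cong\Sph$.
\end{proposition}

\begin{proof}
We have $m\leq-2$. Since $H$ is nef and $(K-H)\cdot H<0$, the Riemann--Roch theorem gives $h^0(H)\geq2-m\geq4$. The divisor $H-D_0$ has negative definite support, so $h^0(H-D_0)=1$. As $H\cdot D_0=2$, we get $h^0(H)=4$, and the restriction of $|H|$ to $D_0$ is complete. A section which does not vanish at the point where a branch of $D$ meets $D_0$ has no zeros on this branch, because $H$ has degree zero on its components. Thus $|H|$ has no base points.

It defines a real morphism onto a non-degenerate surface $Q\subseteq\PP^3$. Since $H^2=2$, the morphism is birational and $Q$ is an irreducible quadric, hence normal. The divisor $D$ is the preimage of a real plane section, which is a smooth conic isomorphic to $D_0$. The induced morphism from $U$ onto the complement of this conic is proper, affine and birational, so it is an isomorphism. The conic has no real points, so in suitable real affine coordinates $U$ is given by $x^2+y^2+z^2=c$. Since $U(\R)$ is a sphere, $c>0$.
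\end{proof}

\section{Volume form regular along the real component}\label{sec:regular}

In this section we assume that $m\geq0$ and we obtain a contradiction.

\subsection{The function $f$}

Let $(X,D)$ be as in \ref{lem:boundary}. Since $p_g(X)=0$, the form $\omega$ has poles. Its polar divisor is $Y+\ov Y$ with $Y$ supported on $T$. As $H^0(K)=H^1(K)=0$, taking principal parts gives an isomorphism
$$H^0(K+Y+\ov Y)\cong H^0(\omega_Y)\oplus H^0(\omega_{\ov Y}).$$
Hence $\omega=\omega'+\ov{\omega'}$, where $\omega'$ has polar divisor $Y$. Put
$$f=i\,\frac{\omega'-\ov{\omega'}}{\omega}.$$
This is a non-constant real regular function on $U$. The form $(f-i)\omega$ is regular off $\ov T$ and the form $(f+i)\omega$ is regular off $T$. We call a curve \emph{vertical} if $f$ is constant on it, the value $\infty$ being allowed, and \emph{horizontal} otherwise.

\begin{lemma}\label{lem:f}
The product $df\otimes\omega$ is a regular section of $\Omega^1_X(\log D)\otimes K$. The function $f$ has a pole along $D_0$, and $U$ is of logarithmic general type.
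\end{lemma}

\begin{proof}
Locally $\omega$ is a generator of $K$ multiplied by a Laurent monomial $\theta$ in the equations of the boundary components. One of the functions $f\pm i$ equals $g/\theta$ with $g$ regular. Then $\theta\,df=dg-g\,d\theta/\theta$, which proves the first statement. It implies that $\omega$ has no poles along horizontal curves and vanishes along the poles of $f$. Every connected component of the polar divisor of $f$ is nef, so it contains $D_0$ by \ref{lem:boundary}(iii).

For the last statement we may blow up the boundary and assume that $f\colon X\to\PP^1$ is a morphism. Its general fiber intersects $\dv\omega$ non-negatively, so its components are not rational. By Miyaoka's theorem \cite[Theorem 7.1]{Bru} a foliation whose canonical divisor is not pseudo-effective is birational to a $\PP^1$-fibration. So the canonical divisor of the foliation defined by $f$ is pseudo-effective. It equals $K+D-N-D_h$, where $N$ is the divisor of $df$ as a logarithmic form and $D_h$ is the horizontal part of $D$. Since $K+N$ is effective, $2K+D$ is pseudo-effective. As $D$ is big, $2(K+D)$ is big.
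\end{proof}

\subsection{The choice of a completion}

Some multiple components of the fibers of $f$ have to be moved into the boundary.

\begin{construction}\label{con:model}
Consider the curves $C\subseteq U$ such that $C\cong\C^*$, $C\neq\ov C$, $C$ is a connected component of a fiber of $f$ and $df$ vanishes along $C$. They are pairwise disjoint and have no real points. Their number $n$ is finite and even. Let $V$ be their complement. It is affine of general type, it contains $U(\R)$ and $\chi(V)=2$.

Take a real completion $(\wt X,\wt D)$ of $U$ on which $\wt X\setminus V$ is snc. Contract successively conjugate pairs of non-branching $(-1)$-curves in the boundary of $V$. The two curves of a pair are distinct by the parity argument in \ref{lem:boundary}(i). They are disjoint, as otherwise their sum would be nef and would intersect the big log canonical divisor non-positively. From now on $(X,D)$ denotes the resulting completion of $V$.
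\end{construction}

The divisor $D$ is nc, has no real points and has no non-branching $(-1)$-curves. It consists of $D_0$ and of, say, $s$ conjugate pairs of components. The first Betti number of its dual graph is $n$. The section $df\otimes\omega$ of $\Omega_X^1(\log D)\otimes K$ is regular off a finite set, hence regular. The Picard number of $X$ is $2s+2-n$, so
\begin{equation}\label{eq:noether}
K^2=8+n-2s,\qquad L\cdot D=2n-2.
\end{equation}
The number $K\cdot D$ is even, because $D$ has no real points. We put $K\cdot L=2k$, $k\in\Z$.

\begin{lemma}\label{lem:coprime}
No twig of $D$ contains or meets $D_0$. Maximal twigs meeting the same component have pairwise coprime determinants. The divisor $P$ is nef.
\end{lemma}

\begin{proof}
A maximal twig containing $D_0$ would have a real tip, but $\beta(D_0)$ is even. The curves removed in \ref{con:model} lie on cycles of the boundary. So the preimage of a maximal twig $R$ in $\wt X$ is a branch of the tree $\wt D$ with determinant $d(R)\geq2$. The first two statements now follow from \ref{lem:boundary}(iii) applied to $\wt D$.

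In particular a branching component $C$ meets at most $\beta(C)-1$ maximal twigs, so $P\cdot C\geq0$. If $P$ is not nef then there is a $(-1)$-curve $C$ with $C\cdot D=1$, hence with $L\cdot C=0$. As in \ref{con:model}, $C$ and $\ov C$ are disjoint. Then $V\setminus(C\cup\ov C)$ is affine of general type with Euler characteristic zero, which is impossible.
\end{proof}

The maximal twigs thus come in conjugate pairs. Let $2e$ be the sum of the numbers $e(R)$ over all of them. Then $P^2=L^2+2e=2(k+n+e-1)$, so by \ref{lem:BMY}
\begin{equation}\label{eq:BMY}
k+n+e<4.
\end{equation}

\subsection{Properties of the foliation}

Let $N$ be the divisor of $df$, viewed as a rational section of $\Omega^1_X(\log D)$. Then $df$ defines a section $\eta$ of $\Omega^1_X(\log D)(-N)$ with isolated zeros. Put
$$Z=N+\dv\omega,\qquad G=L-N,\qquad W=K+G.$$
The divisor $Z$ is effective, $Z\sim K+N$ and $Z+G\sim K+L$. The components of $Z$ not contained in $D$ are the multiple components of the fibers of $f$.

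The residue of $\eta$ along a vertical boundary component is nonzero. On a horizontal one $\eta$ restricts to a nonzero logarithmic form. So for a component $C$ of $D$
\begin{equation}\label{eq:signs}
N\cdot C\leq0\ \text{ if $C$ is vertical},\qquad G\cdot C\geq0\ \text{ if $C$ is horizontal}.
\end{equation}
In particular $N\cdot C\leq0$ for every non-branching component $C$.

\begin{lemma}\label{lem:NG}
We have $N\cdot G\leq0$.
\end{lemma}

\begin{proof}
Counted with multiplicities, $\eta$ has
$$c_2(\Omega^1_X(\log D)(-N))=\chi(V)-N\cdot L+N^2=2-N\cdot G$$
zeros. By \ref{lem:form} it is represented on $V$ by $df/g$ for some real function $g$. This form restricts to a $1$-form with isolated zeros on the sphere $U(\R)$, whose indices add up to $2$. The absolute value of the index of a real zero does not exceed its complex multiplicity \cite{EL}. So $\eta$ has at least two zeros.
\end{proof}

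\begin{lemma}\label{lem:NP}
We have $N\cdot P<0$. Consequently
\begin{equation}\label{eq:PZ}
0\leq P\cdot Z+K\cdot\Bk D<2k.
\end{equation}
\end{lemma}

\begin{proof}
Write $N=N'+N''$, where $N''$ is supported on the twigs and $N'$ is orthogonal to them. On a maximal twig $R$ put $a_i=-N\cdot R_i\in\Z_{\geq0}$, and let $(g_{ij})$ be the inverse of the negative of the intersection matrix. Its entries are positive and $g_{ii}=d(R_1+\ldots+R_{i-1})\,g_{i1}$. So $N''$ is effective, and the contribution of $R$ to $N''\cdot(\Bk D-N'')$ is
$$\sum_ia_i\Big(\sum_jg_{ij}a_j-g_{i1}\Big)\geq0.$$
Equality holds only if the part of $N''$ on $R$ is $0$ or $\Bk R$. By \ref{lem:NG}
$$N'\cdot(P-N')+N''\cdot(\Bk D-N'')=N\cdot G\leq0,$$
so $N'^2\geq N'\cdot P=N\cdot P$.

If $N\cdot P>0$ then $N'$, and hence $N$, is big. But by the Bogomolov--Sommese theorem \cite[6.9]{EV} no invertible subsheaf of $\Omega^1_X(\log D)$ is big. Suppose $N\cdot P=0$. Then $N'\equiv0$ by the Hodge index theorem, and $N''$ is the sum of the barks of some maximal twigs. If $N''\neq0$ then its intersection with some branching component is a nonempty sum of reciprocals of pairwise coprime integers greater than one. This is not an integer, although $N''\equiv N$. So $N\equiv0$, and then $K\sim Z$ contradicts $p_g(X)=0$.

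Finally, $2k=K\cdot P+K\cdot\Bk D$ and $K\cdot P=P\cdot Z-N\cdot P$.
\end{proof}

By \eqref{eq:BMY} and \eqref{eq:PZ} there are two possibilities:
\begin{equation}\label{eq:cases}
n=0\text{ and }1\leq k\leq3,\qquad\text{or}\qquad n=2,\ k=1\text{ and }e<1.
\end{equation}

We call a twig \emph{plain} if $N$ is orthogonal to all its components and it is maximal with this property. By \eqref{eq:signs} the tips of plain twigs are the only components of $D$ on which $G$ is negative.

\begin{lemma}\label{lem:curves}
\begin{enumerate}[(i)]
\item A plain twig meets no vertical curve which is not contained in $D$. If $j\geq1$ plain twigs are attached to a component $C$ of $D$ then $C$ is vertical and $G\cdot C\geq\max(1,j-1)$.
\item If $C\not\subseteq D$ is a component of $Z$ then $G\cdot C\geq0$. In case of equality $C\cap\ov C\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R_1+\ldots+R_l$ be plain and let $R_{l+1}=C$. The tip has $G\cdot R_1=-1$, so it is vertical. If $R_i$, $i\leq l$, is vertical then the residue of $\eta$ along $R_i$ vanishes nowhere. So the foliation is regular along $R_i$ off the nodes of $D$. At $R_i\cap R_{i+1}$ we have $\eta=a\,dx/x+b\,dy/y$, where $R_i=\{x=0\}$ and $a(0)\neq0$. Put $\rho_i=b(0)/a(0)$. The Camacho--Sad formula \cite[Theorem 3.2]{Bru} reads
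$$\rho_1=-R_1^2,\qquad\rho_i=-R_i^2-1/\rho_{i-1}.$$
By induction $\rho_i>1$. Hence $R_{i+1}$ is vertical, and $R_i$, $R_{i+1}$ are the only invariant curves through their common point. If $C$ is non-branching then $j=1$ and $G\cdot C=-N\cdot C\geq1$. Otherwise $G\cdot C\geq\beta(C)-2\geq\max(1,j-1)$.

(ii) We can view $\eta$ as a logarithmic vector field with values in $\OO(G)$. It is tangent to $C$ and lifts to the normalization of $C$. The lift vanishes over $C\cap D$ and over the singular points of the reduced fiber in $V$. If there are $r$ such points on the normalization then $G\cdot C\geq2g(C)-2+r$.

If $C=\ov C$ then $C$ has an even number of places at infinity, so $r\geq2$. If $C\neq\ov C$ and these curves meet in $V$ then again $r\geq2$. Suppose they are disjoint in $V$ and $G\cdot C\leq0$. Then $C$ is rational and $r\leq2$. If $C$ has two places at infinity then it is one of the curves removed in \ref{con:model}, which is absurd. If it has one then $C\cap V$ is homeomorphic to $\C$. Then $\chi(V\setminus(C\cup\ov C))=0$, a contradiction.
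\end{proof}

\begin{lemma}\label{lem:W}
The divisor $W$ is linearly equivalent to an effective divisor.
\end{lemma}

\begin{proof}
Let $B$ be the sum of the barks of the plain twigs. By \ref{lem:curves} the divisor $G-B$ intersects all components of $Z$ non-negatively. So $Z\cdot G\geq Z\cdot B=K\cdot B\geq0$, and $K\cdot G=Z\cdot G-N\cdot G\geq0$. Moreover,
$$G^2\geq G\cdot L=L^2-N\cdot P-N\cdot\Bk D>L^2=2(k+n-1)\geq0.$$
Since $G\cdot P>0$, we have $h^2(W)=h^0(-G)=0$. Hence $h^0(W)\geq1+\frac12G\cdot(K+G)>0$.
\end{proof}

\subsection{The main inequality}

Since $K\cdot G\geq Z\cdot G$, we have $K\cdot(K+L)=K\cdot Z+K\cdot G\geq Z\cdot W$. By \eqref{eq:noether} this means that
\begin{equation}\label{eq:main}
8+n+2k-2s\geq Z\cdot W.
\end{equation}
To estimate the right hand side we contract curves in $D$. By the \emph{multiplicity} of the center of a blow-up we mean the multiplicity of the corresponding image of $D$. Since $D$ has no non-branching $(-1)$-curves, this image is never nc at a center. So all multiplicities are at least $2$, and the last center over any point has multiplicity at least $3$.

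\begin{lemma}\label{lem:main}
Let $\pi\colon X\to X_1$ be a composition of contractions of conjugate pairs of disjoint boundary $(-1)$-curves, on which the respective images of $G$ have degree $0$ or $1$. Denote direct images by the index $1$.
\begin{enumerate}[(i)]
\item $Z\cdot W\geq Z_1\cdot W_1-\delta$, where $\delta$ is the number of centers of multiplicity $2$.
\item There is a sum $B$ of barks of disjoint twigs of $D_1$, consisting of $(-2)$-curves and attached to vertical components, such that $Z_1\cdot B=0$ and $(W_1-B)\cdot C\geq0$ for every component $C$ of $Z_1$ which is not a $(-1)$-curve in $D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the contraction of one curve $E$ with $G\cdot E=l$ to a center of multiplicity $\mu$. Then $W\cdot E=l-1$ and $Z\cdot E=\mu-3-l$. The number $Z\cdot W$ exceeds the corresponding number for the images by $-(Z\cdot E)(W\cdot E)$. This is $0$ if $l=1$ and $\mu-3$ if $l=0$.

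(ii) The contractions do not decrease the degree of $G$ on any remaining curve. A plain twig can be touched only after the component to which it is attached has been contracted, and then its components are touched one by one, the tip being the last. By \ref{lem:curves}(i) and induction, each of them is first touched by a curve of $G$-degree $1$. So a touched tip has $G_1\cdot C\geq0$, and any other touched component of a plain twig has $G_1\cdot C\geq1$.

In each plain twig take the maximal initial segment consisting of untouched $(-2)$-curves, and let $B$ be the sum of the barks of these segments. Their components are orthogonal to $Z_1$ and to $W_1-B$. By \ref{lem:W} and the negativity lemma, $W_1-B$ is equivalent to an effective $\Q$-divisor. Suppose $(W_1-B)\cdot C<0$. Then $C^2<0$.

Let $C\subseteq D_1$ and suppose $K_1\cdot C\geq0$. If $C$ is an untouched component of a plain twig then either $G_1\cdot C=B\cdot C=0$, or $C^2\leq-3$ and $(G_1-B)\cdot C\geq-1$. Otherwise $G_1\cdot C\geq0$, and $G_1\cdot C\geq\max(1,j-1)\geq j/2\geq B\cdot C$ if $j\geq1$ segments are attached to $C$. In each case $(W_1-B)\cdot C\geq0$. Thus $K_1\cdot C<0$ and $C$ is a $(-1)$-curve.

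Let $C\not\subseteq D_1$ be a component of $Z_1$. By \ref{lem:curves} we have $B\cdot C=0$ and $G_1\cdot C\geq0$. So $C$ is a $(-1)$-curve with $G_1\cdot C=0$. It is not real, and it meets $\ov C$ by \ref{lem:curves}(ii). Then $C+\ov C$ is nef and intersects $W_1$ negatively, a contradiction.
\end{proof}

On any birational model of $X$ considered below, $A$ denotes a connected component of the polar locus of $\omega$, and $F$ denotes the connected component of the polar locus of $f$ which contains $D_0$. Both are vertical and they have no common component. The curve $F$ is real and supports a nonzero nef divisor. If $Y$ is the part of the polar divisor of $\omega$ supported on $A$ then $\omega$ gives a nonzero section of $\omega_Y$, so $H^1(\OO_Y)\neq0$. Therefore
\begin{equation}\label{eq:AF}
\text{neither $A$ nor $F$ satisfies the assumptions of \ref{lem:dynkin}.}
\end{equation}

\subsection{Boundaries with cycles}

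\begin{proposition}\label{prop:cycles}
The case $n=2$ does not occur.
\end{proposition}

\begin{proof}
Suppose $n=2$. Then $k=1$ and $e<1$. The inequalities \eqref{eq:PZ} and \eqref{eq:main} read
\begin{equation}\label{eq:n2}
P\cdot Z+K\cdot\Bk D<2,\qquad s\leq6-\tfrac12Z\cdot W.
\end{equation}
By \eqref{eq:bark} each maximal twig has $2e(R)+K\cdot\Bk R\geq1$. So there are at most two conjugate pairs of them. Since $L\cdot D=2$, we get
\begin{equation}\label{eq:branching}
\sum(\beta(C)-2)\leq6,
\end{equation}
the sum running over the branching components. For a branching component $E$ let $B_E$ be the sum of the barks of the maximal twigs meeting $E$.

We first show that $D$ contains no vertical $(-1)$-curve $E$. Otherwise let $\rho\colon X\to X_1$ contract $E$ and then, as long as possible, $(-1)$-curves in the images of the maximal twigs meeting $E$. Put $Z_0=K-\rho^*K_1$. The divisor $Z-K\sim N$ is non-positive on $E$ and on these twigs. So $Z\geq Z_0$ by the negativity lemma. For the same reason a remaining component $C$ of these twigs has $K_1\cdot C\geq\rho_*Z\cdot C$. It follows that $K_1\cdot C\geq0$, for otherwise $C$ would be a $(-1)$-curve. Thus $B_E\cdot Z_0\leq B_E\cdot K$. If $\mu_i$ are the multiplicities of the centers of $\rho$ then $L\cdot Z_0=\sum(\mu_i-2)\geq1$. Hence $P\cdot Z_0+K\cdot B_E\geq1$. Adding the conjugate inequality we contradict \eqref{eq:n2}.

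A vertical component $C$ of $D$ has $K\cdot C\geq Z\cdot C$. So if it is smooth then it is not nef, and we conclude that $C^2\leq-2$.

If $\omega$ has poles along both branches of a node then it has a pole along the exceptional curve over this node. So a cycle in $A$, or a path in $A$ between two conjugate components, would lift to the polar locus on $\wt X$. This is excluded by \ref{lem:boundary}(iii). Thus $A$ is a tree disjoint from $\ov A$, and by \eqref{eq:AF} it is not a Dynkin diagram. Also $F$ is not a chain, so it contains a branching component of $D$. As $\beta(D_0)$ is even, each of $F$ and $A+\ov A$ contributes at least $2$ to \eqref{eq:branching}.

Suppose that $Z$ contains no $(-1)$-curve of $D$. By \ref{lem:main} with $\pi=\mathrm{id}$ we have $Z\cdot W\geq0$, so $s\leq6$. Then $A$ has five or six components and at least four ends, and $F$ has one or three components. So $F$ contains a cycle. Its dual graph has an odd number of vertices and an even number of edges, so its first Betti number is even. Therefore $F$ contains all cycles of $D$. Then at least three ends of $A$ lead to different tips of $D$, and $\ov A$ gives three more tips, a contradiction.

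So $Z$ contains a $(-1)$-curve $E\subseteq D$, say with coefficient $\zeta$. It is horizontal and branching. By \eqref{eq:branching} $E$ and $\ov E$ are the only such curves, $\beta(E)=3$, $\beta(D_0)\leq4$ and $A$ has three ends. Hence $A$ has at least seven components. The curve $D_0$ is smooth, so $F$ contains a component adjacent to it. If the twigs meeting $E$ have $r$ components altogether then $s\geq9+r$. By \ref{lem:main} and \eqref{eq:signs} we have $Z\cdot W\geq-2\zeta$. Now \eqref{eq:n2} gives
$$\zeta\geq3+r,\qquad\zeta\,P\cdot E+K\cdot B_E<1.$$
If $E$ meets at most one maximal twig then $P\cdot E\geq\frac12$, which is impossible. So it meets two, and $P\cdot E\geq\frac16$ by \ref{lem:coprime}. This forces $r=2$. But then one of the twigs is a $(-b)$-curve with $b\geq3$, so $\zeta\,P\cdot E+K\cdot B_E\geq\frac56+\frac13$, a contradiction.
\end{proof}

\subsection{Boundaries without cycles}

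Now $n=0$, so $V=U$ and $D=T+D_0+\ov T$ is as in \ref{lem:boundary}. Let $X\to X'$ be the successive contraction of all $(-1)$-curves in $T+\ov T$ and its images. Denote the images by primes and let $\nu$ be the number of components of $T'$. Every connected component of $T'$ is negative definite of determinant $1$. The curve $D'$ is simply connected, but it need not be nc.

Consider the centers of the blow-ups which create components of $T$. Call a center \emph{essential} if its multiplicity $\mu$ is at least $3$. Let $t$ be the number of essential centers and let $c=\sum(\mu-1)\geq2t$, the sum running over them. Put $\kappa=\frac12K'\cdot D'$.

\begin{lemma}\label{lem:numbers}
The divisor $K'$ intersects all components of $D'$ non-negatively, and
$$\nu+t\leq k+4,\qquad\kappa=\nu+t+k-4-c,\qquad1\leq\kappa\leq2k-c.$$
\end{lemma}

\begin{proof}
Apply \ref{lem:main}, contracting as long as possible. A remaining $(-1)$-curve $E\subseteq D_1$ has $G_1\cdot E\geq2$. It lies in a negative definite curve, so it meets at most one of the twigs supporting $B$. Thus $(W_1-B)\cdot E>0$, and hence $Z_1\cdot W_1\geq0$. The morphism $X\to X'$ factors through $X_1$ and has $2(s-\nu-t)$ centers of multiplicity $2$. So $Z\cdot W\geq-2(s-\nu-t)$, and \eqref{eq:main} gives $\nu+t\leq k+4$. In particular $\nu\leq7$.

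A blow-up with a center of multiplicity $\mu$ increases $K\cdot(K+D)$ by $\mu-2$. Since $K'^2=8-2\nu$, this gives the formula for $\kappa$ and its upper bound.

The components of $T'$ are negative and are not $(-1)$-curves, so $K'$ is non-negative on them. Suppose $K'\cdot D_0'<0$. Then $D_0'^2=2+2\tau'^2\geq0$. We have $\tau'\neq0$, because $K'\cdot H'=2m\geq0$. So $\tau'^2=-1$, $K'\cdot D_0'=-2$ and $K'\cdot\tau'=m+1$. Write $K'\sim mH'+\xi+\ov\xi$ with $\xi$ supported on $T'$. The projection of $\xi$ to the orthogonal complement of $\tau'$ in the lattice of $T'$ is a characteristic vector of a definite unimodular lattice of rank $\nu-1<8$. Its norm is congruent to the rank modulo $8$, so $-\xi^2\geq(m+1)^2+\nu-1$. Then $8-2\nu=2m^2+2\xi^2\leq-4m-2\nu$, which is absurd.

Finally, we may take $A\subseteq T'$. By \eqref{eq:AF} it does not consist of $(-2)$-curves only, so $\kappa\geq K'\cdot A\geq1$.
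\end{proof}

\begin{proposition}\label{prop:trees}
The case $n=0$ does not occur.
\end{proposition}

\begin{proof}
By \ref{lem:numbers} and \eqref{eq:BMY} we have $c\leq5$ and $t\leq2$. If $c\geq4$ then $k=3$, and if $k=3$ then $e<1$. One of the following holds:
\begin{enumerate}[(a)]
\item $t=0$ and $\nu\leq7$,
\item $t=1$, $\nu\leq6$, $\kappa\leq4$ and $e<1$,
\item $t\geq1$, $\nu\leq5$ and $\kappa\leq2$.
\end{enumerate}

A point of the image of $T$ at which $D'$ is not nc will be called \emph{special}. A special point with only one essential center over it is an ordinary cusp, a tacnode or an ordinary multiple point. The resolution of an ordinary cusp creates two maximal twigs, a $(-2)$-curve and a $(-3)$-curve, which contribute $\frac56$ to $e$. The resolution of a tacnode creates one, a $(-2)$-curve, which contributes $\frac12$. If all special points are of these three kinds then every other tip of $T$ is the proper transform of a smooth component $C$ of $T'$. Its twig contributes at least $1/b$ to $e$, where
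\begin{equation}\label{eq:b}
b=2+K'\cdot C+\epsilon.
\end{equation}
Here $\epsilon=2$ if $C$ passes through a tacnode, $\epsilon=1$ if it passes through another special point, and $\epsilon=0$ otherwise.

\begin{claim}\label{cl:two}
If there are two special points then neither is a cusp, at most one is a tacnode, and $T$ contains exactly three maximal twigs.
\end{claim}

Indeed, each point has one essential center, $\kappa\leq2$ and $e<1$. So $b\leq6$ in \eqref{eq:b}. As $T$ has two branching components, it contains at least three maximal twigs. A cusp would give $e\geq\frac56+\frac16$, and two tacnodes would give $e\geq1$. Suppose there are at least four twigs. With a tacnode we get $e\geq\frac12+\frac36$. Without one we get four numbers $b$ with sum at most $14$, so $e\geq\frac{16}{14}$.

\begin{claim}\label{cl:A}
The curve $A\subseteq T'$ is not snc.
\end{claim}

Otherwise it has at least five components by \eqref{eq:AF}. In case (c) $T'=A$ is the star with four ends. Since $\kappa\leq2$, two of the ends are $(-2)$-curves, so $d(T')$ is even, a contradiction.

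In case (a) $F$ is snc and has at most two components in $T'$. By \eqref{eq:AF} it is the star with four ends and center $D_0'$. Then $T'$ consists of $A$ and two more curves, which lie in different connected components of $T'$. One of these curves is a connected component by itself, so its determinant is not $1$.

In case (b) $F$ has at most one component in $T'$, so by \eqref{eq:AF} it is not snc. Hence the special point is a cusp or a tacnode, and all its branches belong to $F$. The tree $A$ has at least four ends, and at most two of them meet $D'-A$. So two ends are tips of $D$ with $b_1+b_2\leq4+\kappa\leq8$. Then $e\geq\frac12+\frac1{b_1}+\frac1{b_2}\geq1$, a contradiction.

\begin{claim}\label{cl:F}
The curve $F$ is snc.
\end{claim}

Suppose $A$ is not snc at a special point $p$ and $F$ is not snc at a special point $q$.

Assume $p=q$. Its multiplicity is at least $4$. If $p$ is not ordinary then, since $c\leq5$, it is a quadruple point whose blow-up leaves just one tacnode or one ordinary triple point. Then $D'$ has two simple tangent directions at $p$. But both $A$ and $F$ have a double tangent there, a contradiction. So $p$ is ordinary, and each of $A$, $F$ has at least three branches at $p$. Then $c=5$ and $\kappa=1$. There are at least five tips with $b\leq4$, which contradicts $e<1$.

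Thus $p\neq q$ and claim \ref{cl:two} applies. If $A$ consists just of two simply tangent curves, or of three curves through an ordinary triple point, or of one curve with an ordinary cusp, then
\begin{equation}\label{eq:separation}
\text{$A$ meets a component of $T'$ which lies neither in $A$ nor in $F$.}
\end{equation}
Indeed, in these cases $K'+A$ is orthogonal to the components of $A$. Near $A$ write $\dv\omega=Y_+-Y$, where $Y\geq A$ is the polar part. Then $(Y-A)\cdot C=Y_+\cdot C\geq0$ for all $C\subseteq A$. By negative definiteness $Y=A$, and $Y_+$ does not meet $A$. Since $\omega$ vanishes along $F$, the curves $A$ and $F$ are disjoint, and \eqref{eq:separation} follows.

The curves $A$ and $F$ have two branches at a tacnode and at least three at an ordinary point. Together with \eqref{eq:separation} this gives at least six components of $T'+D_0'$. As $\nu\leq5$, equality holds. So exactly one of $p$, $q$ is a tacnode, and $D_0'$ passes through $q$.

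If $q$ is the tacnode then the part of $\tau'$ on the connected component of $T'$ through $q$ is divisible by $2$. So $\tau'^2\leq-4$ and $K'\cdot D_0'\geq4$. Then $\kappa\geq2+K'\cdot A\geq3$, a contradiction.

So $T'$ consists of curves $A_1,A_2$ tangent at $p$, curves $F_1,F_2$ through $q$, and one more curve $C$. Let $A_1$ be closer to $D_0'$ than $A_2$. Negative definiteness gives $K'\cdot(A_1+A_2)\geq1$, so $K'\cdot(F_1+F_2+C)\leq1$. Exactly two components of $T'$ are tips of $T$, and $\frac1{b_1}+\frac1{b_2}<\frac12$. One of them is among $F_1,F_2,C$, so $b_1\leq4$. Then $b_2\geq5$, so the other is $A_2$. As $b_2\leq6$, we get $b_1=4$. Thus the first tip passes through $q$, both tips have degree $1$ on $K'$, and the other components are $(-2)$-curves. Since $\kappa=2$, we have $c=4$ and $q$ is a triple point. So the first tip is, say, $F_2$, and $C$ joins $F_1$ to $A_1$. But then $(F_1+2C+3A_1+2A_2)^2=0$, contrary to negative definiteness. This proves the claim.

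\begin{claim}\label{cl:size}
The curve $F$ has at least three components in $T'$. If it has exactly three then they form a chain $F_1+F_0+F_2$ of $(-2)$-curves, $D_0'$ is a $(-2)$-curve meeting $F_0$, and $F\cap A=\emptyset$.
\end{claim}

By claim \ref{cl:A} we have $t\geq1$, so $\nu\leq6$. Suppose $D_0'$ meets two components of $F$ contained in $T'$. They lie in different connected components of $T'$. One of these does not contain $A$, so it has at most four components. Its determinant is $1$, so by \ref{lem:dynkin} it is not snc. Thus there are two special points, lying under different connected components of $T$. Each of these components contains at least two maximal twigs, contrary to claim \ref{cl:two}.

So $D_0'$ has two neighbors in $F$. By \eqref{eq:AF} and by symmetry, $F$ has at least three components in $T'$. If it has three then it is the extended Dynkin diagram $\wt D_6$. As it is not negative definite, it consists of $(-2)$-curves. The polar divisor of $f$ is then nef and of square zero, so $f\colon X'\to\PP^1$ is a morphism. Since $f=i$ on $A$, the claim follows.

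\medskip
Let $a$ be the number of components of $A$. By claim \ref{cl:size} and the connectedness of $D'$ we have $\nu\geq a+4$.

Consider case (b). Then $a\leq2$, so the special point is a cusp or a tacnode. If it is a cusp then, since $F$ has a branching component in $T'$, there is another tip, with $b\leq6$. This gives $e\geq1$. If it is a tacnode then $a=2$ and $\nu=6$. By \eqref{eq:separation} $T'$ consists of $A$, the chain $F_1+F_0+F_2$ and one curve joining $A$ to $F$. One of the $(-2)$-curves $F_1$, $F_2$ is a tip, so again $e\geq1$.

We are left with case (c). Here $\nu=5$ and $A$ is an irreducible singular curve. Since $2p_a(A)-2-A^2=K'\cdot A\leq2$, it has one ordinary cusp $p$, and $\alpha=-A^2=K'\cdot A\in\{1,2\}$. By claim \ref{cl:two} $p$ is the only special point. By \eqref{eq:separation} $T'=F_1+F_0+F_2+C+A$, where $C$ joins $A$ to $F$. The curve $C$ meets $F_1$ or $F_2$, as otherwise $d(T')$ is even. Put $\gamma=-C^2$ and $j=C\cdot A$. Then
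$$1=d(T')=(4\gamma-3)\alpha-4j^2.$$
So $\alpha=1$ and $\gamma=j^2+1$. As $\gamma-2\leq K'\cdot C\leq1$, we get $j=1$ and $\gamma=2$. Thus $C$ is a $(-2)$-curve not passing through $p$, and we have $t=1$, $c=2$, $\kappa=1$. The formula for $\kappa$ in \ref{lem:numbers} gives $k=1$. Then $\nu+t=6>k+4$, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of \ref{thm:sphere}]
By \eqref{eq:cases}, \ref{prop:cycles} and \ref{prop:trees} the assumption $m\geq0$ is contradictory. So $m<0$ and \ref{prop:pole} applies.
\end{proof}

\section{Corollaries}

\subsection{The projective plane}

\begin{proof}[Proof of \ref{thm:good}]
The statement for $S^2$ is contained in \ref{thm:sphere}. Let $U$ be a good complexification of $\R\PP^2$. Its universal cover $\wt U$ is a smooth affine surface, finite of degree two over $U$. The preimage of $U(\R)$ is a sphere, and its inclusion into $\wt U$ is a homotopy equivalence. Lift $\sigma$ so that it fixes one point of this sphere. The lift is an anti-regular involution, its fixed locus is the sphere, and it commutes with the covering involution $\iota$. By \ref{thm:sphere} $\wt U\cong\Sph$, and $\iota$ is a real automorphism of $\Sph$ without fixed points.

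By \ref{lem:boundary}(iii) the conic at infinity defines the only real divisorial valuation centered on the boundary of $\Sph$, so $\iota$ preserves this valuation. The regular functions with at most a simple pole along the conic are the polynomials of degree at most one. Hence $\iota$ is an affine transformation preserving the unit sphere, so $\iota\in O(3)$. The only orthogonal involution without fixed points on the sphere is $-1$. Thus
$$U\cong\Sph/\{\pm1\}\cong\PP^2\setminus\{x^2+y^2+z^2=0\}.\qedhere$$
\end{proof}

\subsection{Rational coefficients}

Integral homology was used to prove that $d(T)=1$ and that $\omega$ exists. The following example shows that it is needed.

\begin{example}\label{ex:rational}
Put $u=x+iy$ and $v=x-iy$, so that $\Sph=\{uv=1-z^2\}$. Fix $j\geq2$ and let $B=\C\setminus\{1,-1,-i\}$. The smooth surface
$$M_j=\{(z,u,w)\in B\times\C\times\C^*:\ z-i=u^jw\}$$
is identified with $\Sph$ over $B\setminus\{i\}$ by means of the coordinates $(z,u)$. Glue $M_j$ and its conjugate to $\Sph\setminus\{z=\pm i\}$. We obtain a smooth real surface $U_j$ with $U_j(\R)=\Sph(\R)$. It is affine over the $z$-line, hence affine.

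The fibers over $\pm i$ are isomorphic to $\C^*$ and have multiplicity $j$, so $\chi(U_j)=2$. The group $H_1(\Sph\setminus\{z=\pm i\},\Z)$ is free with the basis dual to $z-i$ and $z+i$. The meridians of the new fibers are the $j$-th multiples of the elements of this basis. Hence $H_1(U_j,\Z)\cong(\Z/j)^2$ and $b_2(U_j)=1$. The real sphere has self-intersection $-2$, so it generates $H_2(U_j,\Q)$. Thus the surfaces $U_j$ are pairwise non-isomorphic, and for each of them $U_j(\R)\to U_j$ is an isomorphism on rational homology.
\end{example}

\end{document}
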